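# Spin chains realize every efficiently computable ground-state energy and numerical range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every efficiently computable concave Lipschitz function on a cube is exactly the ground-state energy density of a translation-invariant nearest-neighbour spin chain in uniform external fields. Every efficiently computable convex body with interior is exactly the joint numerical range of nearest-neighbour interactions on an infinite chain. A single one-parameter chain exhibits every polynomial-time computable singularity of the energy. The proof constructs a frustration-free chain that simulates itself.

## 1. Introduction

Spitkovsky and Weis [SW] study the ground-state energy of $H_0+gH_1$ and the boundary of the numerical range of $(H_0,H_1)$ as signatures of quantum phase transitions. For matrices the picture is rigid. The energy is piecewise analytic, its maximal order of differentiability is even, and every corner of the numerical range lies on two flat pieces.

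Phase transitions themselves occur in infinite systems, where the same geometric description is used [Z]. Let $\mathrm{Red}_d$ be the set of nearest-neighbour marginals of translation-invariant states of an infinite chain with sites $\mathbb C^d$. The ground-state energy per site of $\sum_p h_{p,p+1}$ tends to $\min_{\rho\in \mathrm{Red}_d}\operatorname{tr}\rho h$; see [BW, Proposition 2]. The numerical range of the infinite chain is therefore
$$W(h_1,\dots,h_k)=\{(\operatorname{tr}\rho h_1,\dots,\operatorname{tr}\rho h_k):\rho\in \mathrm{Red}_d\}.$$
We ask which energy functions and which convex bodies occur.

### Results

Distances in $\mathbb R^k$ use the maximum norm. A Lipschitz function on $[-1,1]^k$ is *feasible* if its values on the grid $2^{-b}\mathbb Z^k$ can be computed to within $2^{-b}$ in time $2^{o(b)}$.

Let $\emptyset\ne K_-\subset K_+\subset\mathbb R^k$ be bounded. A *recognizer* for $(K_-,K_+)$ is a nondeterministic Turing machine that, given $b\ge1$ and $y\in2^{-b}\mathbb Z^k$,

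- runs in time $2^{o(b)}$,
- accepts if $\operatorname{dist}(y,K_-)\le2^{-b}$, and
- does not accept if $\operatorname{dist}(y,K_+)>2\cdot2^{-b}$.

A compact set $K$ is *feasible* if $(K,K)$ has a recognizer. The factor $2$ may be replaced by any larger constant, since a machine can guess a nearby point on a finer grid. For the same reason, feasibility is preserved by rational translations and dilations. Polynomial-time computable functions and sets are feasible.

**Theorem 1.** Let $e:[-1,1]^k\to\mathbb R$ be concave, Lipschitz and feasible. There are $d$, a rational symmetric matrix $h$ on $\mathbb C^d\otimes\mathbb C^d$, and rational diagonal matrices $v_0,\dots,v_k$ on $\mathbb C^d$ such that the ground-state energy $E_n(g)$ of
$$H_n(g)=\sum_{p=1}^{n-1}h_{p,p+1}+\sum_{p=1}^n(v_0+g_1v_1+\dots+g_kv_k)_p \tag{1}$$
satisfies
$$|E_n(g)-n\,e(g)|\le1\qquad\text{for all }n\ge1,\ g\in[-1,1]^k.$$
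Moreover, $h$ has nonpositive off-diagonal entries and commutes with each $v_i$ on either site.

**Theorem 2.** Every feasible compact convex set $K\subset\mathbb R^k$ with nonempty interior equals $W(h_1,\dots,h_k)$ for some $d$ and rational symmetric matrices $h_1,\dots,h_k$.

**Theorem 3.** There is one chain of the form (1), with $k=1$, whose energy density $E(g)$ has the following property. For every polynomial-time computable concave Lipschitz function $e$ on $[-1,1]$, there are rationals $g_0,c_0,c_1$ and positive rationals $\delta,c_2$ such that
$$E(g_0+\delta s)=c_0+c_1s+c_2\,e(s)\qquad(|s|\le1).$$

For example, Theorem 1 realizes:

- $-|g|^r$ for every rational $r\ge1$, and hence every finite maximal order of differentiability;
- the essential singularity $-g^2-\exp(-1/g^2)$;
- minus the integral of the Cantor function, which has a Cantor set of critical points.

In these examples the two operators spanning $H_n(g)$ commute. Every finite-size numerical range is then a polygon, and its maximum-entropy inference map is continuous [SW, §1]. Thus none of these transitions requires a finite-size discontinuity of that map.

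**Corollary 4.** For all large $d$, the integers are definable in $(\mathbb R,+,\cdot,\mathrm{Red}_d)$. In particular, $\mathrm{Red}_d$ is not definable in any o-minimal expansion of the real field.

**Corollary 5.** For a fixed translation-invariant nearest-neighbour chain, consider computing its energy density to within $2^{-b}$, with $b$ given in binary. Every function in $\mathrm{FEXP}^{\mathrm{NEXP}}$ reduces to this problem for some chain.

### Previous results

Blakaj and Wolf [BW] proved that $\mathrm{Red}_d$ is not semialgebraic for $d\ge2$. Assuming Schanuel's conjecture, they showed that for some $d$ it is not definable in $\mathbb R_{\exp}$. Corollary 4 removes the conjecture and covers all o-minimal structures.

Classical finite-range chains give only polytopes [CGHU]. Arbitrary convex bodies were obtained in [KW] using potentials of infinite range. On $\mathbb Z^2$, sets of classical marginals can be non-semialgebraic [WN], and every effective convex set is an image of a *face* of such a set [CGHU]. Passing to a face imposes hard constraints, so that theorem does not prescribe the energy at finite couplings.

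Hardness and uncomputability of energy densities of chains were known when the interaction varies with the instance [GI, BCLP]. The results for a fixed Hamiltonian [AI, WC, DCST] are two-dimensional and use Robinson tilings. Corollary 5 brings the hardness theorem of Aharonov and Irani [AI] down to one dimension. A one-dimensional aperiodic construction for dissipative dynamics is outlined in [DCST].

To my knowledge, Theorems 1–3 were not known in any lattice dimension.

Some computability hypothesis is necessary. For rational interactions, $E_n(g)/n$ approximates the energy density to within $O(1/n)$. The density is thus always concave, Lipschitz and computable in doubly exponential time. I do not determine the exact complexity threshold. The local dimensions constructed here are very large.

### Method

The sites carry classical labels, arranged in a hierarchy of blocks. Each level checks a "charge density" more precisely than the level below. In one dimension, the checks of all levels must pass through the same bonds. We arrange this by making one chain simulate itself, with a polynomial loss of energy at each level. The precision improves faster than the energy decreases, so violating a check never pays.

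We use history states [KSV] and sweeping clocks in the spirit of [AGIK, GI]. Self-simulation comes from Gács [G] and from Durand, Romashchenko and Shen [DRS].

## 2. Reduction to one theorem

A *graph operator* on $\mathbb C^D$, for a finite set $D$, is a finite sum of operators $|a\rangle\langle a|$ and $|a-b\rangle\langle a-b|$. Here $a\ne b$ lie in $D$ and $|a-b\rangle=|a\rangle-|b\rangle$. Graph operators are positive semidefinite integer matrices with nonpositive off-diagonal entries.

A *labelled chain* consists of finite sets $\Sigma,D$ and graph operators $h(\sigma,\sigma')$ on $\mathbb C^D\otimes\mathbb C^D$, for $\sigma,\sigma'\in\Sigma$. For a word $w=\sigma_1\dots\sigma_n$, put
$$\lambda(w)=\lambda_{\min}\Big(\sum_{p=1}^{n-1}h(\sigma_p,\sigma_{p+1})_{p,p+1}\Big).$$
Then $\lambda\ge0$ and $\lambda(ww')\ge\lambda(w)+\lambda(w')$. A labelled chain defines the translation-invariant interaction
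$$\hat h=\sum_{\sigma,\sigma'}|\sigma\sigma'\rangle\langle\sigma\sigma'|\otimes h(\sigma,\sigma')$$
on sites $\mathbb C^\Sigma\otimes\mathbb C^D$. For $Q:\Sigma\to\mathbb Q^k$, write $Q(w)=\sum_pQ(\sigma_p)$, and let $\hat Q_i$ be the corresponding diagonal one-site operators.

**Theorem 6.** There is an absolute integer $\Lambda\ge1$ with the following property. Suppose $(K_-,K_+)$ has a recognizer, $K_+$ is compact and convex, and $\eta>0$. Then there are a labelled chain with $\|\hat h\|\le\Lambda$ and a map $Q:\Sigma\to\mathbb Q^k$ such that:

(a) $\operatorname{dist}(Q(w),|w|K_+)\le\eta\,(1+\lambda(w))$ for every word $w$;

(b) for every $x\in K_-$ and $n\ge1$, some word $w$ of length $n$ has $\lambda(w)=0$ and $|Q(w)-nx|\le\eta$.

Sections 3–5 prove this theorem. We first deduce the other results.

The chain with interaction $\hat h$ and field $u\cdot\hat Q$ has ground-state energy $E_n=\min_{|w|=n}(\lambda(w)+u\cdot Q(w))$. If $\eta\|u\|_1\le1$, Theorem 6 gives
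$$n\min_{x\in K_+}u\cdot x-1\ \le\ E_n\ \le\ n\inf_{x\in K_-}u\cdot x+1. \tag{2}$$

**Proof of Theorem 1.** Choose an integer $M\ge1$ such that $|e|\le M$ and $e$ has a supergradient of norm at most $M$ at every point. Put
$$\varphi(x)=\max_{g\in[-1,1]^k}(e(g)-g\cdot x),\qquad K=\{(x_0,x):|x|\le M,\ \varphi(x)\le x_0\le(k+1)M\}.$$
This set is compact and convex. On it $x_0+g\cdot x\ge e(g)$, with equality when $x$ is a supergradient at $g$ and $x_0=\varphi(x)$.

To see that $K$ is feasible, compute $\varphi$ by ternary search. For a concave function on an interval, compare its values at the two trisection points, each known to within $\varepsilon$. Discard the outer third next to the smaller value. By concavity, the maximum drops by at most $2\varepsilon$. Nesting this search in $k$ variables computes $\varphi$ to within $2^{-b}$ from $O(b^k)$ evaluations of $e$ to $O(b)$ bits.

Now apply (2) with $K_\pm=K$, $u=(1,g)$ and $\eta=1/(k+1)$. ∎

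**Proof of Theorem 2.** After a rational translation, $K$ contains a ball of radius $r>0$ about $0$. Apply Theorem 6 with $K_\pm=K$ and $\eta=r/(2\Lambda)$, and set
$$h_i=(\hat Q_i\otimes1)(1-\hat h/\Lambda).$$
The two factors commute, so $h_i$ is symmetric.

Fix $u$ with $\|u\|_1=1$, and let $s=\max_{x\in K}u\cdot x\ge r$. On the label word $\sigma_1\dots\sigma_{n+1}$, the Hamiltonian with interaction $\sum_iu_ih_i$ is
$$\sum_{p=1}^nc_p\big(1-h(\sigma_p,\sigma_{p+1})/\Lambda\big),\qquad c_p=u\cdot Q(\sigma_p).$$
Call $p$ *low* if $c_p<s/2$. A low term is at most $s/2$. By (a), a maximal interval of other indices, with label word $w$, contributes at most
$$|w|s+\eta(1+\lambda(w))-\frac{s}{2\Lambda}\lambda(w)\le|w|s+\frac s2.$$
The number of these intervals exceeds the number of low indices by at most one. So the largest eigenvalue is at most $ns+s/2$.

By (b), some label word gives an eigenvalue at least $ns-O(1)$. Hence $W(h_1,\dots,h_k)$ and $K$ have the same support function. ∎

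**Proof of Theorem 3.** Enumerate the nondeterministic machines as $M_1,M_2,\dots$ in a standard way, each appearing infinitely often. Stop $M_i$ after $(b+2)^i$ steps. Call $i$ *good* if $M_i$ then recognizes a nonempty compact convex set $K_i\subset[-1,1]^2$. Otherwise put $K_i=[-1,1]^2$.

Let $a_i=2^{-i}$, $\delta_i=2^{-2^{i+3}}$, and
$$T_i(y_0,y_1)=(a_i^2+2a_i\delta_iy_1+\delta_i^2y_0,\ a_i+\delta_iy_1).$$
Let $K_-$ be the union of the sets $T_iK_i$ with $i$ good. Let $K_+$ be the closed convex hull of all the $T_iK_i$.

This pair has a recognizer. On input $(b,y)$, guess $i\le b$ and a grid point $y'\in[-1,1]^2$ with $|T_iy'-y|\le3\cdot2^{-b}$. Accept if $\delta_i\le2^{-b}$, and otherwise run $M_i(b,y')$.

The pieces with $i>b$ lie within $2^{-b}$ of $T_b(0)$, so all required points are accepted. Accepted points are within $O(2^{-b})$ of $K_+$. The machine $M_i$ is run only when $i<\log_2b$, so the time is $2^{O(\log^2b)}$.

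Apply (2) with $\eta=1/3$ and $u=(1,g)$, where $g=-2a_i+\delta_is$ and $|s|\le1$. We have
$$u\cdot T_l(y)=-a_i^2+(a_l-a_i)^2+2(a_l-a_i)\delta_ly_1+\delta_l^2y_0+\delta_is(a_l+\delta_ly_1).$$
For $l=i$ this is at most $-a_i^2+\delta_i$. For $l\ne i$ it is larger than that, because
$$(a_l-a_i)^2\ge\tfrac14\max(a_l,a_i)^2>2\delta_l+2\delta_i.$$
Thus, for good $i$,
$$E(-2a_i+\delta_is)=-a_i^2+a_i\delta_is+\delta_i^2\min_{y\in K_i}(y_0+sy_1).$$
If $e$ is polynomial-time computable, the set $K/(2M)$ from the proof of Theorem 1 has a polynomial-time recognizer. It therefore equals $K_i$ for some good $i$. ∎

**Proof of Corollary 4.** The closed convex hull of the points $(1/n,1/n^2)$, $n\ge1$, is feasible: guess three indices at most $2^b$ and approximate convex weights. By Theorem 2 it is a linear image of some $\mathrm{Red}_d$. Its nonzero extreme points define the positive integers. For $d'\ge d$, the set $\mathrm{Red}_d$ consists of the elements of $\mathrm{Red}_{d'}$ supported on $\mathbb C^d\otimes\mathbb C^d$. ∎

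**Proof of Corollary 5.** We use Krentel's ordering of oracle answers [Kr], as does [AI]. Let a clocked exponential-time machine with an NEXP oracle compute $F$. Choose an increasing polynomial $p$ such that, with $t=t(x)=2^{p(|x|)}$, the machine takes at most $t$ steps and positive oracle answers have certificates checkable in time $2^t$.

Call $a\in\{0,1\}^t$ *certifiable* if, when $a$ supplies the oracle answers, every answer $1$ is correct and all unused entries are $0$. The true answer string $a(x)$ is the lexicographically largest certifiable string.

Let $N(x)$ have binary expansion $1x0^{2p(|x|)}$. Then $N(x)\ge t(x)^2$, and the intervals $(N(x),N(x)+t(x)]$ are disjoint. Put
$$\xi=-\sum_x\sum_{i=1}^{t(x)}a_i(x)\,4^{-N(x)-i}.$$
The interval $[\xi,0]$ is feasible. Indeed, guess certifiable strings, with certificates, for all $x$ with $N(x)\le b$. This takes time $2^{O(\sqrt b)}$. The resulting partial sum is always at least $\xi$, and the correct guesses bring it within $4^{-b}$ of $\xi$.

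By (2), some chain has energy density $\xi$. The integer $b=2(N(x)+t(x)+2)$ is computable in time polynomial in $|x|$. Any $2^{-b}$-approximation to $\xi$ yields $a(x)$, and hence $F(x)$, in time polynomial in $b$. ∎

## 3. Sweeping machines

Fix finite sets $X,Y$. Fix a finite set $\mathcal J$ of graph operators on $\mathbb C^{X\times Y}$, each of norm at most $2$, with $0\in\mathcal J$.

An *instruction* is a triple $(\chi,G,J)$, where $\chi\in\{0,1\}$, $G$ is a permutation of $X\times Y$, and $J\in\mathcal J$. The instruction $(0,\mathrm{id},0)$ is *idle*. A label consists of a mark (*first*, *inner* or *last*) and two instructions, one for *role 1* and one for *role 2*.

The *data* at a site consist of a *bus* register with values in $X\times Y$ and a *memory* register with values in $X$. A *block* is a word whose marks read first, inner, …, inner, last. Its *hand* is the bus register of its first site.

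Given blocks $B,B'$ of length $N$, number the sites of $BB'$ by $0,\dots,2N-1$. Let $(\chi_p,G_p,J_p)$ be the role 1 instruction at $p$ if $p<N$, and the role 2 instruction otherwise. Let $G_p$ and $J_p$ act on the hand of $B$.

Let $E_p$ exchange the $X$-component of that hand with the memory at $p$ if $\chi_p=1$, and let it be the identity otherwise. Identifying permutations with unitaries, put
$$S_p=E_{p-1}\cdots E_0,\qquad V_p=G_pS_p\cdots G_1S_1,\qquad A(B,B')=\sum_{p=1}^{2N-1}V_p^*J_pV_p. \tag{3}$$
Note that $0\le A(B,B')\le4N$.

**Lemma 7.** There is a labelled chain with these labels and the following property. Let $B_0,\dots,B_{m+1}$ be blocks of the same length $N\ge1000$, and put $A_i=A(B_i,B_{i+1})$. Then:

(a) $\lambda(B_0\cdots B_{m+1})\ge N^{-15}\lambda_{\min}\big(\sum_{i=1}^{m-1}A_i\big)$;

(b) if $\sum_{i=0}^mA_i$ has a nonzero kernel, then $\lambda(B_0\cdots B_m)=0$.

**Proof.**

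*Step 1: clock symbols.* Besides its data, each site holds a clock symbol $(a,s,a')$, with $a,a'\in\{0,\pm1,\pm2\}$ and $s\in\{\circ,\triangleleft,\triangleright\}$. It is a *head* if $s\ne\circ$. The symbol $(0,\circ,0)$ is *vacant* and is always valid.

The *role* of any other symbol is $\kappa=|a|+1$ at a first site, and $\kappa=|a|$ elsewhere. Such a symbol is *valid* if all of the following hold:

- $\kappa\in\{1,2\}$ and $a'\in\{0,\kappa,-\kappa\}$;
- $a'=0$ if $\kappa=2$ and the site is last;
- if it is a head, then $a\ge0\ge a'$;
- if it is not a head, then either $a\ge0$ and $a'>0$, or $a<0$ and $a'\le0$.

We may add any number of further symbols, all declared invalid. A bond is *faulty* if one of its two symbols is invalid, or if the right entry of the left symbol differs from the left entry of the right symbol.

*Step 2: the Hamiltonian.* The following moves, with $r>0$, are allowed whenever all displayed symbols are valid.

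| Move | Clock change | Gate on the data |
|---|---|---|
| birth | $(0,\circ,0)\to(0,\triangleleft,0)$ | identity |
| turn | $(0,\triangleleft,a')\to(0,\triangleright,a')$ | identity |
| right | $(a,\triangleright,-r)(-r,\circ,a')\to(a,\circ,r)(r,\triangleright,a')$ | exchange, then swap |
| grow | $(a,\triangleright,0)(0,\circ,0)\to(a,\circ,r)(r,\triangleleft,0)$ | exchange, swap, then $G$ |
| left | $(a,\circ,r)(r,\triangleleft,a')\to(a,\triangleleft,-r)(-r,\circ,a')$ | swap |

Each site uses the instruction for its role. "Exchange" interchanges the memory and the $X$-component of the bus at the left site, if that site has $\chi=1$. "Swap" interchanges the two buses. The permutation $G$ is that of the right site and acts on its bus.

The Hamiltonian has three kinds of terms:

1. a penalty $1$ for each faulty bond;
2. for each move $c\to c'$ with gate $\gamma$, the sum of $|(c,\zeta)-(c',\gamma\zeta)\rangle\langle(c,\zeta)-(c',\gamma\zeta)|$ over the data $\zeta$ of the sites involved;
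3. the operator $J$ on the bus of a site, conditioned on its symbol being valid and of the form $(a,\triangleleft,0)$ with $a>0$.

One-site terms are assigned to the bond on their right. All terms are graph operators. Moves preserve validity and the outer entries, so they preserve the set of faulty bonds.

*Step 3: configurations without faults.* Here each bond has a well-defined value. A *bubble* is a maximal interval of nonvacant sites joined by bonds of nonzero value.

There may be a bubble entering from the left boundary. It has role 2 and is confined to $B_0$. There may also be a bubble starting in $B_{m+1}$. Call these two *exceptional*.

Every other bubble starts at the first site of some $B_i$ with $0\le i\le m$, and lies inside $B_iB_{i+1}$. Call it bubble $i$. The sign rules force it to contain exactly one head, with positive bonds to the left and negative bonds to the right. Its symbols are determined by its length and by the position and direction of the head.

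The moves order the shapes of bubble $i$ along a path. At a given length, the head travels from the right end to the left end, turns, and travels back. The bubble then grows by one site. Number the shapes $1,\dots,2N(2N+1)$ in this order, and let $0$ mean that the bubble is absent. This gives at most $6N^2$ values. Let $\tau_p$ be the shape just after growth to site $p$ of $B_iB_{i+1}$.

Fix the exceptional bubbles. The remaining configurations form a set $\Omega$ of vectors $t=(t_0,\dots,t_m)$, restricted only by the requirement that all bubbles be disjoint. Consequently:

- $\Omega$ is closed under decreasing a coordinate;
- the moves of bubbles $0,\dots,m$ join exactly the pairs in $\Omega$ that differ by $1$ in one coordinate;
- for $1\le i\le m-1$, every value of $t_i$ is allowed when $t_{i-1}=t_{i+1}=0$.

*Step 4: a change of basis.* Let $\Phi_i(t_i)$ be the product of the first $t_i$ gates of bubble $i$. It acts only on the sites occupied by that bubble. Hence the factors of $\Phi(t)=\prod_i\Phi_i(t_i)$ have disjoint supports for $t\in\Omega$. Write a vector as
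$$\sum_{t\in\Omega}|t\rangle\otimes\Phi(t)f(t).$$
A move joining $t$ and $t'$ then contributes $\|f(t)-f(t')\|^2$ to the energy.

The swaps carry the content of the hand along with the head, and they cancel on the return trip. The trip that grows the bubble to site $p$ therefore applies $G_pS_p$. So $\Phi_i(\tau_p)$ is $V_p$ followed by the bus swaps that take the hand to site $p$.

Thus a configuration with $t_i=\tau_p$ contributes $\langle f(t),A_{i,p}f(t)\rangle$ through its $J$-term, where $A_{i,p}=V_p^*J_pV_p$ is the $p$-th summand of $A_i$.

*Step 5: proof of (b).* Take no exceptional bubbles. Let $f$ be constant, equal to a nonzero kernel vector of $\sum_{i=0}^mA_i$. By Step 4, the resulting vector is annihilated by every term on a bond inside $B_0\cdots B_m$. This proves (b).

*Step 6: proof of (a) without faults.* Drop all terms belonging to exceptional bubbles, including birth in $B_{m+1}$. The energy then splits over the sets $\Omega$. Fix one of them, and let $\mathcal E$ be the energy of $f$.

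Fix $i$ with $1\le i\le m-1$, and fix all coordinates other than $t_{i-1},t_i,t_{i+1}$. The resulting fibre $F\subset\Omega$ is connected by moves and has at most $v=(6N^2)^3$ elements. If nonempty, it contains for each $p$ a point $t^*$ with $t_i^*=\tau_p$.

Let $\mathcal E_F$ be the sum of the move terms inside $F$ and the $J$-terms of bubble $i$ on $F$. Join $t\in F$ to $t^*$ by a simple path in $F$. Then
$$\|A_{i,p}^{1/2}f(t)\|\le\|A_{i,p}^{1/2}f(t^*)\|+\sqrt2\sum_{\text{path edges }t't''}\|f(t')-f(t'')\|.$$
By Cauchy–Schwarz, $\langle f(t),A_{i,p}f(t)\rangle\le2v\,\mathcal E_F$.

Sum over $t$, $p$, $F$ and $i$. Each energy term belongs to at most three of the sums $\mathcal E_F$. Therefore
$$\sum_{t\in\Omega}\Big\langle f(t),\sum_{i=1}^{m-1}A_if(t)\Big\rangle\le12Nv^2\mathcal E=12\cdot6^6N^{13}\mathcal E\le N^{15}\mathcal E.$$

*Step 7: faults.* Work in a sector with a fixed set of $\ell$ faulty bonds. Call $i\in\{1,\dots,m-1\}$ *clean* if $B_{i-1}B_iB_{i+1}B_{i+2}$ contains no faulty bond. At most $4\ell$ indices are not clean.

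Each maximal interval $[i_1,i_2]$ of clean indices gives a fault-free word $B_{i_1-1}\cdots B_{i_2+2}$. These words are disjoint, since the union of two that shared a block would be fault-free. Applying Step 6 to each, the energy is at least
$$\ell+N^{-15}\lambda_{\min}\Big(\sum_{i\text{ clean}}A_i\Big)\ \ge\ \ell+N^{-15}\Big(\lambda_{\min}\Big(\sum_{i=1}^{m-1}A_i\Big)-16N\ell\Big).$$
Since $16N^{-14}\le1$, this proves (a). ∎

## 4. A chain that simulates itself

### 4.1 The chain $U$

Fix a universal Turing machine $\mathcal T$ with one head and a one-sided tape. The tape has a work track and three read-only input tracks over $\{0,1,\square\}$.

The machine first scans each input track up to its first blank, obtaining binary strings $z,z',y$. If $z'$ begins with the self-delimiting code of a deterministic machine $M$, then $\mathcal T$ simulates $M$ on $(z,z',y)$. For fixed $M$, its time is polynomial in the input length and the time of $M$. On acceptance the head returns to cell $0$ and stays there in an accepting state.

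Let $\Delta$ be the set of cell contents, including a possible head state. Let $\phi:\Delta^3\to\Delta$ be the local update rule. Let $\Gamma$ be a set containing $\{0,1,\square\}\times\Delta$ whose size is a power of two.

We use two instances of Lemma 7.

- The **tester** has $X=\Gamma$ and trivial $Y$. Its set $\mathcal J$ consists of $0$ and the operators $1-|\beta\rangle\langle\beta|$, $\beta\in\Gamma$.
- The **simulator** has $X=\{0,1\}$ and $Y=\{0,1\}^2$. With $\Pi=|000\rangle\langle000|$, its set $\mathcal J$ consists of
$$0,\qquad1-\Pi,\qquad|100\rangle\langle100|,\qquad|100-110\rangle\langle100-110|.$$

The labelled chain $U$ runs both on separate tensor factors. A label in $\Sigma_U$ consists of a mark, two tester instructions, two simulator instructions, and a pair $(\alpha,\beta)\in\Gamma^2$. The interaction $h_U$ is the sum of the two interactions, so
$$\lambda_U=\lambda_{\rm test}+\lambda_{\rm sim}.$$
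By adding invalid clock symbols, we arrange that the state set of $U$ is $D_U=\{0,1\}^\nu$, with $\nu+1$ a power of two. Fix an integer $\Lambda\ge1+\max\|h_U(\sigma,\sigma')\|$. None of these choices depends on $K_\pm$.

### 4.2 Programs

A *program* is a finite list of simulator instructions with $\chi=0$. A block *carries* the program $P$ if:

- its first $\nu$ sites have the simulator instruction $(1,\mathrm{id},0)$ in both roles;
- the role 2 simulator instructions at the next $|P|$ sites spell $P$;
- all its other simulator instructions are idle.

We regard the first $\nu$ simulator memories of a block as one copy of $\mathbb C^{D_U}$.

**Lemma 8.** For each $\sigma,\sigma'\in\Sigma_U$ there is a program $P(\sigma,\sigma')$ with the following property. Let $B,B'$ be blocks whose common length $N$ is divisible by $\nu+1$. Suppose $B$ carries any program and $B'$ carries $P(\sigma,\sigma')$. Then
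$$A_{\rm sim}(B,B')=h_U(\sigma,\sigma')\otimes\Pi+A',\qquad A'=(1-\Pi)A'(1-\Pi)\ge1-\Pi,$$
where $\Pi$ acts on the hand of $B$. In particular, $A_{\rm sim}(B,B')\ge h_U(\sigma,\sigma')/\Lambda$.

**Proof.** Only $2\nu+3$ bits take part in (3). The permutation $V_{N+\nu-1}$ permutes their positions. It is independent of $N$, since for $\nu\le p\le N$ all the $S_p$ are the same cycle of length $\nu+1$. For $p\ge N+\nu$, all the $S_p$ equal one cycle $S$ on the first hand bit and the $2\nu$ memory bits.

The nonempty products of permutations $GS$, with $G$ acting on the hand, form a finite group $\mathcal G$. It contains $S$ and every $G$. Conjugating transpositions of hand bits by powers of $S$ shows that it contains all permutations of the bit positions. Hence it contains every reversible gate on any three bits. On at least four bits, such gates generate all even permutations of the bit strings [CG].

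Consequently a program can steer $V_p$ through any prescribed list $\Psi_1,\Psi_2,\dots$ of even permutations. We can therefore realize any finite sum $\sum_r\Psi_r^*J^{(r)}\Psi_r$ with $J^{(r)}\in\mathcal J$. Include the term $1-\Pi$. For each summand of $h_U(\sigma,\sigma')$, include one more term as follows.

- For $|a\rangle\langle a|$, take $J=|100\rangle\langle100|$. Let $\Psi$ send $(a,000)$ to $(a,100)$ and fix all other strings $(c,000)$.
- For $|a-b\rangle\langle a-b|$, take $J=|100-110\rangle\langle100-110|$. Let $\Psi$ send $(a,000)$ to $(a,100)$ and $(b,000)$ to $(a,110)$, and fix all other strings $(c,000)$.

Each prescription is injective and leaves at least two strings unassigned, so it extends to an even permutation. In each case $\Psi^*J\Psi$ is the desired summand tensored with $\Pi$, plus a graph operator supported on strings with nonzero hand. ∎

### 4.3 Formatted blocks

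Let $n\ge32$ be a multiple of $\nu+1$ that exceeds $\nu+|P(\sigma,\sigma')|$ for all $\sigma,\sigma'$. View a block of length $N=n^2$ as rows $0,\dots,n-1$, each of length $n$.

Let $R$ be a binary string of length at most $n$ that specifies, among other things, two labels $\sigma^-(R),\sigma(R)\in\Sigma_U$. A block is *$R$-formatted* if it satisfies the following conditions.

**(F1)** It carries $P(\sigma^-(R),\sigma(R))$.

**(F2)** In row $0$, the role 1 tester instructions at the first $n-1$ sites are $(1,\mathrm{id},0)$. All other tester instructions in that row are idle. At each site in the other rows, both tester instructions are $(0,(\alpha\ \beta),1-|\beta\rangle\langle\beta|)$. Here $(\alpha\ \beta)$ is the transposition, or the identity if $\alpha=\beta$.

**(F3)** In each row $\ge1$, the label in column $s$ has $\alpha=(a_s,c_s)$ and $\beta=(a'_s,c'_s)$ in $\{0,1,\square\}\times\Delta$, subject to these rules.

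- In row $1$, the word $a'$ begins with $R$. The word $c'$ is an initial configuration of $\mathcal T$ with input tracks $a$, $a'$ and an arbitrary third track.
- In rows $2,\dots,n-1$, we have $a'_s=a_s$ and $c'_s=\phi(c_{s-1},c_s,c_{s+1})$, with blank cells beyond both ends.
- In row $n-1$, the cell $c'_0$ carries the accepting state.

The conditions at position $p$, including the condition on its mark, involve only $R,n,p$ and the labels at $p-1,p,p+1$. They can be checked in time polynomial in $|R|+\log n$. They do not link different rows, so an $R$-formatted block always exists.

Let $z(B)$ be the word $a'$ in row $1$ of $B$, up to its first blank. It begins with $R$.

For formatted blocks $B,B'$, list rows $1,\dots,n-1$ of $B$ and then rows $1,\dots,n-1$ of $B'$. Call $BB'$ *matched* if the $\alpha$-word of each listed row after the first equals the $\beta$-word of the preceding one.

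**Lemma 9.**

(a) For formatted $B,B'$, the operator $A_{\rm test}(B,B')$ acts only on data of $B$. Its smallest eigenvalue is $0$ if $BB'$ is matched, and at least $1$ otherwise.

(b) If $BB'$ is matched, then $\mathcal T$ accepts $(z(B),z(B'),y)$ for some $y$.

(c) Suppose that for each $i\in\mathbb Z$ the string $z_i$ begins with $R_i$, and $\mathcal T$ accepts some $(z_{i-1},z_i,y_i)$ within $n-2$ steps. Then there are $R_i$-formatted blocks $B_i$ with every $B_iB_{i+1}$ matched.

**Proof.** (a) For $p\ge n-1$, all the $S_p$ are the same cycle on $n$ registers, namely the hand and the first $n-1$ memories of $B$. Thus the same register content returns to the hand every $n$ steps, and each column has its own content.

At a position in a row $\ge1$, the penalty vanishes exactly when this content equals $\alpha$ before the gate. It then equals $\beta$ after the gate. The operator (3) is diagonal and counts the violations. Some initial contents give no violation exactly when $BB'$ is matched.

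(b) Matching carries the word $a'$ from row $1$ of $B$ through the remaining rows of $B$, to the word $a$ in row $1$ of $B'$. By matching and (F3), the rows of $B'$ are then successive configurations of an accepting computation on this input. The head cannot leave the $n$ columns in $n-2$ steps.

(c) Write the computation on $(z_{i-1},z_i,y_i)$ in the words $c'$ of $B_i$. Write $z_i$, padded with blanks, in all its words $a'$. Define the $\alpha$-words by matching, and the instructions by (F1) and (F2). ∎

## 5. Proof of Theorem 6

### 5.1 Records and states

Let $n_0$ be a large power of two, to be fixed below. Put
$$n_j=n_0^{2^j},\qquad N_j=n_j^2,\qquad L_j=N_1\cdots N_j,\qquad\varepsilon_j=N_j^{-70},$$
with $L_0=1$. Then $N_{j+1}=N_j^2$ and $L_j\le N_j^2$. A level-$j$ object will describe $L_j$ physical sites.

Let $\pi$ be a self-delimiting string, also to be fixed below. A *level-$j$ record* is a tuple
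$$R=(\pi,n_0,j,\ \sigma^-,\sigma,\ Q,\theta^-,\theta^+),$$
where
$$\sigma^-,\sigma\in\Sigma_U,\qquad Q\in\varepsilon_0\mathbb Z^k,\qquad\theta^\pm\in\varepsilon_j\mathbb Z^k\cap[0,\varepsilon_0)^k.$$
Here $Q$ is a total charge, and $\theta^\pm$ are rounding remainders at the two ends. Define the *corrected charge*
$$q(R)=Q+\theta^+-\theta^-.$$

The record is *valid* if the recognizer accepts $q(R)/L_j$ at precision $2^{-b}=\varepsilon_j/L_j$. Thus
$$\operatorname{dist}(q(R),L_jK_-)\le\varepsilon_j\ \Longrightarrow\ R\text{ is valid}\ \Longrightarrow\ \operatorname{dist}(q(R),L_jK_+)\le2\varepsilon_j. \tag{4}$$
We encode tuples by self-delimiting binary strings, in the order listed. Formatting by a level-$j$ record always uses side length $n_j$.

A *level-$j$ state* is a tuple $z=(R,R',p,\Theta,\sigma^+)$ consisting of:

- a valid level-$j$ record $R$, its *own* record;
- a valid level-$(j+1)$ record $R'$, its *parent*;
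- an address $0\le p<N_{j+1}$;
- a partial sum $\Theta\in\varepsilon_0\mathbb Z^k$ with $|\Theta|\le N_{j+1}^3$;
- a label $\sigma^+\in\Sigma_U$.

These must satisfy three conditions.

**(S1)** The labels $(\sigma^-(R),\sigma(R),\sigma^+)$ obey the conditions at position $p$ of an $R'$-formatted block.

**(S2)** If $p=0$, then $\Theta=Q(R)$ and $|\theta^-(R)-\theta^-(R')|\le\varepsilon_j$.

**(S3)** If $p=N_{j+1}-1$, then $\Theta=Q(R')$ and $|\theta^+(R)-\theta^+(R')|\le\varepsilon_j$.

An ordered pair $z,\tilde z$ of states with the same $\pi,n_0,j$ is *compatible* if it satisfies two further conditions.

**(C1)** We have $\sigma^-(\tilde R)=\sigma(R)$, $\sigma(\tilde R)=\sigma^+$, $\theta^-(\tilde R)=\theta^+(R)$, and $\tilde p\equiv p+1\pmod{N_{j+1}}$.

**(C2)** If $\tilde p\ne0$, then $\tilde R'=R'$ and $\tilde\Theta=\Theta+Q(\tilde R)$.

A *run* is a sequence of states in which consecutive pairs are compatible.

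### 5.2 Choice of $\pi$ and $n_0$

Let $M$ be a deterministic machine that, on input $(z,\tilde z,y)$, checks that $z,\tilde z$ are compatible states. It uses $y$ for the nondeterministic choices of the recognizer on the four records.

The machine reads $\pi,n_0,j$ from its input. It contains the recognizer and the finite tables of Section 4, none of which depends on $M$. So there is no circularity in now setting
$$\pi=\text{the code of }M.$$

A level-$j$ state has $O(\log N_j)$ bits. The recognizer is called with
$$2^b\le L_{j+1}/\varepsilon_{j+1}\le N_j^{144}.$$
Hence, for each compatible level-$j$ pair and a suitable $y$, the machine $\mathcal T$ accepts in time $N_j^{o(1)}$. Here $o(1)\to0$ as $N_j\to\infty$, uniformly in $j$ and $n_0$.

Choose $n_0$ so large that:

- these computations take at most $n_j-2$ steps, for every $j$;
- valid level-$j$ records have length at most $n_j$, for every $j$;
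- $n_0$ meets the requirements on $n$ in Section 4.3;
- $N_0\ge\Lambda$, $N_0\ge1+\max_{x\in K_+}|x|$, and $N_0^{-34}\le\eta$.

Lemma 9(b) now has the following consequence.

> **(∗)** Suppose $B,\tilde B$ are formatted by level-$j$ records $R,\tilde R$, and $B\tilde B$ is matched. Then $z(B),z(\tilde B)$ are compatible level-$j$ states with own records $R,\tilde R$.

### 5.3 Energy controls charge

For a finite run $Z$, let $\sigma(Z)$ be the word formed by the labels $\sigma(R)$ of its own records. Let $q(Z)$ be the sum of their corrected charges.

**Lemma 10.** Every finite level-$j$ run satisfies
$$\operatorname{dist}\big(q(Z),|Z|L_jK_+\big)\le N_j^{-34}\big(1+\lambda_U(\sigma(Z))\big).$$

**Proof.** We use induction on $|Z|$, for all $j$ simultaneously. Write $\mathfrak d(Z)$ for the left side. It is subadditive under concatenation because $K_+$ is convex.

Put $N=N_{j+1}$. A *group* is a stretch of $N$ consecutive states with addresses $0,\dots,N-1$. If $Z$ contains at most two groups, then $|Z|<4N$, and (4) gives
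$$\mathfrak d(Z)\le8N\varepsilon_j\le N_j^{-34}.$$

Otherwise number the groups $0,\dots,m+1$. The states in group $i$ share a valid parent $R_i$. By (S1) and (C1), their labels form an $R_i$-formatted block $B_i$. By (S2), (S3) and (C2), their charges $Q$ sum to $Q(R_i)$.

Cut the list $1,\dots,m$ between $i$ and $i+1$ whenever $B_iB_{i+1}$ is not matched. Let $I_1,\dots,I_r$ be the resulting intervals, and put
$$\lambda_a=\lambda_U\big((\sigma(R_i))_{i\in I_a}\big).$$

*Energy.* By Lemmas 7(a) and 9(a), the tester has energy at least $N^{-15}(r-1)$.

For a matched pair, (∗) shows that $B_{i+1}$ carries $P(\sigma(R_i),\sigma(R_{i+1}))$. Apply Lemma 8 to these pairs and drop the nonnegative operators of the other pairs. Lemma 7(a) then shows that the simulator has energy at least $N^{-15}\Lambda^{-1}\sum_a\lambda_a$. Since $\Lambda\le N$, we obtain
$$\sum_{a=1}^r(1+\lambda_a)\le N^{16}\big(1+\lambda_U(\sigma(Z))\big). \tag{5}$$

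*Charge.* If $|I_a|\ge2$, then by (∗) the strings $z(B_i)$, $i\in I_a$, form a level-$(j+1)$ run shorter than $Z$. By induction,
$$\operatorname{dist}\Big(\sum_{i\in I_a}q(R_i),\ |I_a|L_{j+1}K_+\Big)\le N^{-34}(1+\lambda_a).$$
If $|I_a|=1$, the same bound follows from (4).

Compare $\sum_{i\in I_a}q(R_i)$ with the total corrected charge of the states in these groups. The charges $Q$ agree. In both sums the remainders $\theta^\pm$ telescope to the two ends. By (S2) and (S3), the sums differ by at most $2\varepsilon_j$.

Fewer than $4N$ states lie outside groups $1,\dots,m$. Hence
$$\mathfrak d(Z)\le8N\varepsilon_j+\sum_a\big(2\varepsilon_j+N^{-34}(1+\lambda_a)\big)\le11N_j^{-68}\sum_a(1+\lambda_a).$$
By (5), this is at most $11N_j^{-36}(1+\lambda_U(\sigma(Z)))$, which proves the lemma. ∎

### 5.4 Runs of zero energy

**Lemma 11.** For every $x\in K_-$ and $n\ge1$, there is a level-$0$ run $Z$ of length $n$ with $\lambda_U(\sigma(Z))=0$ and $|q(Z)-nx|\le\varepsilon_0$.

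**Proof.**

*Numerical entries.* Let $\lfloor\cdot\rfloor_j$ denote coordinatewise rounding down to $\varepsilon_j\mathbb Z^k$. For $i\in\mathbb Z$, put $x^-=iL_jx$ and $x^+=(i+1)L_jx$. Give the $i$-th level-$j$ record the entries
$$Q=\lfloor x^+\rfloor_0-\lfloor x^-\rfloor_0,\qquad\theta^\pm=\lfloor x^\pm\rfloor_j-\lfloor x^\pm\rfloor_0.$$
Its corrected charge $\lfloor x^+\rfloor_j-\lfloor x^-\rfloor_j$ is within $\varepsilon_j$ of $L_jx$. By (4) the record is valid, whatever its labels.

Write $i=i'N_{j+1}+p$ with $0\le p<N_{j+1}$. Give the $i$-th state the address $p$, the $i'$-th level-$(j+1)$ record as parent, and the partial sum
$$\Theta=\lfloor x^+\rfloor_0-\lfloor i'L_{j+1}x\rfloor_0.$$
All numerical conditions on states and on compatibility then hold.

*Labels.* Fix a top level $j_*$, and assign labels from the top down. Give the level-$(j_*+1)$ records arbitrary labels, and choose any formatted block for each. Use the concatenation of these blocks as the label sequence at level $j_*$, taking $\sigma^\pm$ to be the neighbouring labels. This gives a bi-infinite run at level $j_*$.

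Suppose a bi-infinite run at level $j\ge1$ has been constructed. By Section 5.2 and Lemma 9(c), there are blocks formatted by its own records, with all consecutive pairs matched. Their concatenation supplies the labels of a bi-infinite run at level $j-1$. Continue down to level $0$.

*Energy.* At level $j_*$, take two consecutive labels marked inner. No move applies when all their clock symbols are vacant. So this word of length two has $\lambda_U=0$.

Now suppose consecutive level-$j$ labels $\sigma_0\dots\sigma_{m+1}$ have $\lambda_U=0$, where $1\le j\le j_*$. Let $B_0,\dots,B_{m+1}$ be the corresponding blocks of level-$(j-1)$ labels.

Put a zero-energy vector for $\sigma_0\dots\sigma_{m+1}$ in the simulator memories, and put $000$ in every simulator hand. By Lemma 8, every $A_{\rm sim}(B_i,B_{i+1})$ annihilates this vector. By Lemma 9(a), the tester operators also have a common nonzero kernel vector. Lemma 7(b) gives $\lambda_U(B_0\cdots B_m)=0$.

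Thus a zero-energy word of length $\ell\ge2$ at level $j$ yields one of length $(\ell-1)N_j>\ell$ at level $j-1$. Taking $j_*$ large and passing to a subword, we obtain a level-$0$ run $Z$ of length $n$ with zero energy. Its charge has the form $\lfloor(i+n)x\rfloor_0-\lfloor ix\rfloor_0$, which is within $\varepsilon_0$ of $nx$. ∎

### 5.5 The physical chain

Let $\Sigma$ be the set of level-$0$ states. It is finite, by (4) and the bound on $\Theta$. For $z\in\Sigma$, let $Q(z)$ and $\sigma(z)$ be the entries of its own record. Take $D=D_U$ and
$$h(z,\tilde z)=h_U(\sigma(z),\sigma(\tilde z))+\begin{cases}0&\text{if }z,\tilde z\text{ are compatible},\\ 1&\text{otherwise}.\end{cases}$$
These are graph operators of norm at most $\Lambda$. At level $0$ we have $\theta^\pm=0$, so $q=Q$.

Split a word $w$ over $\Sigma$ into maximal runs $Z_1,\dots,Z_r$. Then
$$1+\lambda(w)\ge\sum_{a=1}^r\big(1+\lambda_U(\sigma(Z_a))\big).$$
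Lemma 10 and the convexity of $K_+$ give
$$\operatorname{dist}(Q(w),|w|K_+)\le N_0^{-34}(1+\lambda(w))\le\eta(1+\lambda(w)).$$
This is part (a). Lemma 11 gives part (b), since $\varepsilon_0\le\eta$. Theorem 6 is proved. ∎

## References

- **[AGIK]** D. Aharonov, D. Gottesman, S. Irani, J. Kempe, *The power of quantum systems on a line*, Comm. Math. Phys. 287 (2009).
- **[AI]** D. Aharonov, S. Irani, *Hamiltonian complexity in the thermodynamic limit*, arXiv:2107.06201.
- **[BCLP]** J. Bausch, T. Cubitt, A. Lucia, D. Pérez-García, *Undecidability of the spectral gap in one dimension*, arXiv:1810.01858.
- **[BW]** V. Blakaj, M. M. Wolf, *On the set of reduced states of translation invariant, infinite quantum systems*, arXiv:2308.14585.
- **[CG]** D. Coppersmith, E. Grossman, *Generators for certain alternating groups with applications to cryptography*, SIAM J. Appl. Math. 29 (1975).
- **[CGHU]** J.-R. Chazottes, J.-M. Gambaudo, M. Hochman, E. Ugalde, *On the finite-dimensional marginals of shift-invariant measures*, arXiv:1011.2442.
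- **[DCST]** G. Dünnweber, J. I. Cirac, G. Styliaris, R. Trivedi, *The computational complexity of translation invariant quantum systems*, arXiv:2612.05978.
- **[DRS]** B. Durand, A. Romashchenko, A. Shen, *Fixed-point tile sets and their applications*, J. Comput. System Sci. 78 (2012).
- **[G]** P. Gács, *Reliable computation with cellular automata*, J. Comput. System Sci. 32 (1986).
- **[GI]** D. Gottesman, S. Irani, *The quantum and classical complexity of translationally invariant tiling and Hamiltonian problems*, arXiv:0905.2419.
- **[Kr]** M. Krentel, *The complexity of optimization problems*, J. Comput. System Sci. 36 (1988).
- **[KSV]** A. Kitaev, A. Shen, M. Vyalyi, *Classical and Quantum Computation*, AMS, 2002.
- **[KW]** T. Kucherenko, C. Wolf, *Geometry and entropy of generalized rotation sets*, arXiv:1210.0135.
- **[SW]** I. M. Spitkovsky, S. Weis, *Signatures of quantum phase transitions from the boundary of the numerical range*, arXiv:1703.00201.
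- **[WC]** J. D. Watson, T. S. Cubitt, *Computational complexity of the ground state energy density problem*, arXiv:2107.05060.
- **[WN]** Z. Wang, M. Navascués, *Two dimensional translation-invariant probability distributions: approximations, characterizations and no-go theorems*, arXiv:1703.05640.
- **[Z]** V. Zauner, D. Draxler, L. Vanderstraeten, J. Haegeman, F. Verstraete, *Symmetry breaking and the geometry of reduced density matrices*, New J. Phys. 18 (2016).
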